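# A short proof of the deformation classification of real Zariski sextics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finashin and Kharlamov proved that generic apparent contours of nonsingular real cubic surfaces form 68 deformation classes. We give a shorter proof, with the list in closed form. It needs no tables of eigenlattices, no previously constructed curves, and no analysis of degenerations.

> *"Il semble que la perfection soit atteinte non quand il n'y a plus rien à ajouter, mais quand il n'y a plus rien à retrancher."*
> Antoine de Saint-Exupéry

## 1. Introduction

### 1.1. The problem and the result

Seen from a generic point, a nonsingular cubic surface has as its contour a *Zariski sextic*: a plane sextic whose only singularities are six ordinary cusps lying on a conic. Finashin and Kharlamov [FK] found all connected components of the space of real Zariski sextics. They showed that a component is determined by the arrangement of the ovals and real cusps together with two binary invariants, and they listed the 68 cases. We reprove this in full as Theorem 2.4.

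### 1.2. What becomes simpler

As in [FK], the period map for K3-surfaces turns the problem into one about lattices with involution. Most of the work in [FK] follows this reduction. There the eigenlattices are tabulated, and their uniqueness and a transitivity property are checked case by case, using the Miranda–Morrison theory. They are then matched with curves by means of Mikhalkin's 49 examples [M] and a duality obtained from degeneration to a triple conic. We replace all this by three steps.

1. *The list.* Elementary topology describes the real curve by a sign and three integers (Proposition 2.3). One congruence and the topology of cubic surfaces then bound these integers.
2. *Uniqueness.* Dualizing a lattice at the prime 3 brings every eigenlattice of rank at least 3 under a single theorem of Nikulin (Lemma 3.2).
3. *Existence.* Four curves come from one identity. The other 64 come from six block sums, in which the three integers count blocks (Section 6.3).

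### 1.3. Related results and sources

The period approach to real K3-surfaces is due to Kharlamov [Kh] and Nikulin [N]. For singular complex sextics see Degtyarev [D]. Degtyarev and Itenberg [DI] reduce the real classification to arithmetic for simple sextics without real singular points, so their theorem does not cover real cusps. We know of no proof of Theorem 2.4 other than that of [FK].

We take from [FK] the codes and the overall reduction, including the symmetry group of the cusp lattice and the two kinds of reflections. We also take from there the use of Bézout's theorem, of the spherical component of the cubic and of van der Blij's formula, and the criterion for type I, which rests on arguments of Arnold and Rokhlin. All of this is proved below, and no statement of [FK] is used. Partial duality goes back to Watson [W]; see also [T]. The congruence in Proposition 3.4 is of Gudkov–Rokhlin type, cf. [KV].

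### 1.4. Contents of the paper

Section 2 studies the ovals and ends with the classification statement. Section 3 contains the arithmetic. Section 4 attaches a lattice with involution to a sextic, and Section 5 shows that it determines the deformation class. Section 6 derives the list and realizes it.

### 1.5. Conventions

Lattices are nondegenerate, and $+$ denotes orthogonal sum. A lattice is *hyperbolic* if its positive inertia index is 1, and a *root* is a vector of square $-2$. The lattices $A_n,D_4,E_6$ are negative definite, $U$ is the hyperbolic plane, and $N(m)$ is $N$ with its form multiplied by $m$. Homology and cohomology of a K3-surface are identified by Poincaré duality.

## 2. Zariski sextics and their ovals

### 2.1. Equations

By the classical theorem of Zariski and Segre [Z], [S], Zariski sextics are exactly the curves
$$A=\{f=0\},\qquad f=q^2-p^3,$$
where the conic $p$ and the cubic $q$ meet transversally and the cubic surface $X=\{z^3-3pz+2q=0\}$ is nonsingular. A generic pair $(p,q)$ has these properties, and $A$ determines the pair up to $(t^2p,t^3q)$.

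If $A$ is real, this uniqueness lets us choose $p,q$ real, and then only real $t$ remain. So the *halves* $\mathcal A_\pm=\{\pm f\ge0\}\subset\mathbb RP^2$ are well defined. The projection $X(\mathbb R)\to\mathbb RP^2$ has three sheets over the interior of $\mathcal A_-$ and one over that of $\mathcal A_+$. Exactly one half is orientable (possibly empty), and its sign is denoted by $o=o(A)$.

The components of $A(\mathbb R)$ are two-sided topological circles, the *ovals*. At a real cusp, $p$ and $q$ are local coordinates, so the cusp points from $\mathcal A_-$ into $\mathcal A_+$. Thus the cusps of a given oval are all outward or all inward.

### 2.2. Codes and numerical invariants

The *code* of $A$ records its ovals and real cusps. We write $1_j$ for an oval with $2j$ outward cusps, $1_{-j}$ for one with $2j$ inward cusps, and $1=1_0$ for a smooth oval. The symbols $n$ and $n_1$ stand for $n$ empty ovals $1$ and $1_1$, respectively. Angle brackets enclose what lies inside an oval.

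The curve is of *type I* if $A(\mathbb C)\smallsetminus A(\mathbb R)$ is disconnected, and of *type II* otherwise. Its *ID* consists of the code, the type and the sign $o$.

Let $2\nu\le6$ be the number of real cusps. For $A(\mathbb R)\ne\varnothing$ put
$$\alpha=b_0(\mathcal A_-)-1,\qquad \beta=b_0(\mathcal A_+)-1,\qquad k=\nu-\alpha .$$
The holes in one half correspond to the orientable components of the other. Hence
$$\chi(\mathcal A_-)=\alpha-\beta+1\ \text{ if } o=-,\qquad \chi(\mathcal A_-)=\alpha-\beta\ \text{ if } o=+.\tag{2.1}$$

### 2.3. Distribution of the cusps

**Lemma 2.1.**
1. *Each oval has an even number of cusps.*
2. *All real cusps lie on one component of $\mathcal A_+$.*
3. $\nu-\chi(\mathcal A_-)\le3$.
4. *At most one component of $\mathcal A_-$ is a disc with smooth boundary. If there is one, then $\nu=\chi(\mathcal A_-)-1$.*

*Proof.* (1) Along an oval lifted to $S^2$, the function $q$ changes sign exactly at the cusps.

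(2) The cusps lie in the set $\{p\le0\}$, which is connected and contained in $\mathcal A_+$.

(3) Counting preimages gives $\chi(X(\mathbb R))=1+2\chi(\mathcal A_-)-2\nu$. Recall that $X(\mathbb R)$ is either $\mathbb RP^2$ with at most three handles or $\mathbb RP^2\sqcup S^2$. So this number is at least $-5$.

(4) Lift such a disc to $S^2$. Over it, the equation of $X$ has roots $z_1\le z_2\le z_3$. On its boundary $q$ has constant sign, so the same two roots merge at every boundary point. Their graphs form a spherical component of $X(\mathbb R)$. There is at most one such component, and in its presence $\chi(X(\mathbb R))=3$. ∎

By Bézout's theorem, a curve containing a nest of three ovals has the code $1\langle1\langle1\rangle\rangle$, which we call the *nest code*. Any other curve has at most one nonempty oval.

**Lemma 2.2.** *Suppose that $A$ has exactly one nonempty oval $N$. Then each empty oval $O$ has at most two cusps, and these are outward if $O$ lies inside $N$.*

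*Proof.* Let $O$ lie outside $N$. Project $O$ from a point inside an inner oval. This point is outside $O$, so the projection lifts to a function $\theta\colon O\to\mathbb R$. Each line of the pencil meets $O$ with total multiplicity at most 2, so a cusp is the only preimage of its value. Since $\theta$ takes each non-extremal value at least twice, there are at most two cusps.

Let $O$ lie inside $N$. A line through two cusps of $O$ meets $N$ at least twice. It therefore meets $O$ only at these cusps, with multiplicity 2 at each. Near the cusps the line runs in $\mathcal A_+$, and an arc of it joins them to $N$ without meeting $O$. So the cusps are outward.

Moreover, an equation of this line has constant sign on a lift of $O$ to $S^2$, and vanishes there only at the two cusps. If the lift had four cusps $P_1,\dots,P_4$, take a nontrivial relation $\sum\lambda_iP_i=0$ in $\mathbb R^3$. Applying the equation of the line through any two cusps gives $\operatorname{sign}\lambda_i=-\operatorname{sign}\lambda_j$ for the other two. This cannot hold for all pairs $i\ne j$. ∎

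**Proposition 2.3.** *If $A(\mathbb R)\neq\varnothing$, then one of the following holds.*
1. *$k\ge0$, and the code is $\alpha_1\sqcup1_k\langle\beta\rangle$ if $o=-$, and $\beta\sqcup1_{-k}\langle\alpha_1\rangle$ if $o=+$.*
2. *$k=-1$ and $\alpha\ge1$. The code is the nest code (with $\alpha=\beta=1$), or $(\alpha-1)_1\sqcup1\sqcup1\langle1\rangle$ (with $o=-$, $\beta=1$), or $1\langle(\alpha-1)_1\sqcup1\rangle$ (with $o=+$, $\beta=0$).*

*Proof.* Suppose first that all ovals are empty. If $o=+$, then $\alpha=0$, and at most one oval has cusps by Lemma 2.1(2). If $o=-$, then $\beta=0$ and $\mathcal A_-$ consists of $\alpha+1$ discs. If none is smooth, at most one has more than two cusps, since $\nu\le3$. If one is smooth, then by Lemma 2.1(4) it is the only one and $\nu=\alpha$, so the others have two cusps each. In all these cases (1) holds.

Suppose now that there is exactly one nonempty oval. Then $\alpha$ of the empty ovals bound discs of $\mathcal A_-$, and the other $\beta$ bound discs of $\mathcal A_+$. The inner ovals are the latter if $o=-$, and the former if $o=+$. By Lemma 2.2, each of the former has zero or two cusps.

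If all $\alpha$ of them have two cusps, then the other $\beta$ ovals are smooth. This follows from Lemma 2.2 if $o=-$, and from Lemma 2.1(2) if $o=+$. So (1) holds.

Otherwise, Lemma 2.1(4) shows that exactly one of them is smooth and that $\alpha-1\le\nu=\chi(\mathcal A_-)-1$. By (2.1), this forces $\beta=1$ if $o=-$ (where $\beta\geq1$), and $\beta=0$ if $o=+$. In both cases $\nu=\alpha-1$, which gives (2). ∎

### 2.4. The classification statement

**Theorem 2.4** (Finashin–Kharlamov). *Two real Zariski sextics are equisingularly deformation equivalent if and only if they have the same ID. The IDs are the following, where $\alpha,k,\beta\ge0$.*

- **(a)** *$o=-$, code $\alpha_1\sqcup1_k\langle\beta\rangle$, with $\alpha+k\le3$ and $\alpha+k+\beta\le4$.*
- **(b)** *$o=+$, code $\beta\sqcup1_{-k}\langle\alpha_1\rangle$, with $\alpha+k\le3$, $\ k+\beta\le3$ and $\alpha+k+\beta\le4$.*
- **(c)** *$o=\pm$, the empty curve (type II) and the nest code (type I).*
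- **(d)** *$o=+$, the codes $1\langle1\rangle$ (type II) and $1\langle1_1\sqcup1\rangle$ (type I).*

*In (a) and (b), the type is I if $\alpha+\beta=4$. Both types occur if $\alpha+\beta=2$ and $k=1$. The type is II in the remaining cases.*

There are $(30+3)+(26+3)+4+2=68$ IDs. Table 1A of [FK] consists of (d) and the four triples $(\alpha,k,\beta)=(0,k,4-k)$ of (a). The remaining IDs with $o=-$ and with $o=+$ form Tables 1B and 1C there. The proof is completed in Section 6.4.

## 3. Lattices with involution

### 3.1. Discriminant forms

We recall standard facts from [N, §1] and [Wa]. An even lattice $N$ has a $\mathbb Q/2\mathbb Z$-valued quadratic form on $\operatorname{discr}N=N^*/N$. Its $p$-primary part is $\operatorname{discr}_pN$, and the rank of this part is the *$p$-rank* of $N$. The signature and the discriminant form determine the genus.

Even overlattices of $N$ correspond to isotropic subgroups $H\subset\operatorname{discr}N$ and have discriminant $H^\perp/H$. An isometry extends to given overlattices if and only if it matches these subgroups. In particular, two lattices are glued along an anti-isometry between subgroups of their discriminants.

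The Brown invariant $\operatorname{Br}\in\mathbb Z/8$ is additive, with $\operatorname{Br}\langle\pm\frac12\rangle=\pm1$ and $\operatorname{Br}\langle\pm\frac23\rangle=\pm2$. *Van der Blij's formula* says that $\operatorname{Br}(\operatorname{discr}N)$ is the signature of $N$ modulo 8.

Forms on elementary 3-groups obey Witt's theorem, and $2\langle\frac23\rangle\cong2\langle-\frac23\rangle$. A form on an elementary 2-group is *even* if its values are integral, and *odd* otherwise. It is determined by its rank, parity and Brown invariant. An odd form is a sum of copies of $\langle\pm\frac12\rangle$. An even one is a sum of copies of $\mathcal U=\operatorname{discr}U(2)$ and $\mathcal V=\operatorname{discr}D_4$, which have Brown invariants 0 and 4.

**Theorem 3.1** (Nikulin [N, Theorem 1.14.2]). *Let $N$ be an even indefinite lattice of rank $r\ge3$ whose $p$-rank is at most $r-2$ for each odd $p$. If its 2-rank is $r$, assume also that $\mathcal U$ or $\mathcal V$ splits off $\operatorname{discr}_2N$. Then $N$ is unique in its genus, and $O(N)\to O(\operatorname{discr}N)$ is onto.*

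### 3.2. Duality at the prime 3

**Lemma 3.2.** *Let $N$ be an even hyperbolic lattice whose discriminant is annihilated by 6. Then $N$ is determined by its rank and discriminant form. If $\operatorname{discr}_2N$ is odd, each of its automorphisms is induced by an isometry of $N$.*

*Proof.* Let $r$ be the rank and $m$ the 3-rank. The case $r=1$ is trivial.

Let $r\ge3$. If the 2-rank is $r$, the elements of $\operatorname{discr}_2N$ with integral square form a subspace of dimension at least $r-1>r/2$. The bilinear form on it is therefore nonzero, and it is alternating. So $\mathcal U$ or $\mathcal V$ splits off. Thus Theorem 3.1 applies if $m\le r-2$.

If $m\ge r-1$, pass to the partial dual
$$\widehat N=(N^*\cap\tfrac13N)(3).$$
At primes other than 3, this only rescales $N$. At 3, it turns the Jordan splitting $N_0+N_1(3)$ into $N_0(3)+N_1$. So $\widehat N$ is even and hyperbolic, with discriminant annihilated by 6 and with 3-rank $r-m\le r-2$. Hence Theorem 3.1 applies to $\widehat N$.

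The operation takes lattices of one genus to lattices of one genus, and applied twice it returns $N$. It also identifies the isometry groups and, up to the factor 3, the forms $\operatorname{discr}_2$. Both assertions follow for $N$.

Let $r=2$. The 2-rank is 0 or 2, so $N$ is a rescaling of an integral lattice of determinant $-1$ or $-3$. By the reduction theory of binary forms [CS, Ch. 15], the latter is $U$, $\langle1\rangle+\langle-1\rangle$ or $\pm(\langle1\rangle+\langle-3\rangle)$. So $N$ is $U(n)$ with $n\mid6$, or $\langle n\rangle+\langle-n'\rangle$ with $n,n'\in\{2,6\}$. These eight lattices have distinct discriminant forms. An odd $\operatorname{discr}_2N$ has a nontrivial automorphism only for the forms $\pm2(x^2-3y^2)$. It interchanges the two generators and is induced by $(x,y)\mapsto(2x+3y,\,x+2y)$. ∎

### 3.3. Admissible pairs

Let $c$ be an involution of an even lattice $T$, with eigenlattices $T_\pm$ of ranks $r_\pm$ and 2-ranks $a_\pm$. We call $(T,c)$ an *admissible pair* if

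- $T$ has signature $(2,7)$, and $\operatorname{discr}T\cong\langle-\frac12\rangle+\langle\frac23\rangle+3\langle-\frac23\rangle$;
- both $T_\pm$ are hyperbolic;
- $\operatorname{discr}_3T_+\cong(3-\nu)\langle-\frac23\rangle$ for some $0\le\nu\le3$.

**Lemma 3.3.** *For an admissible pair there are a sign $\varepsilon$ and a nondegenerate form $G$ on an elementary 2-group such that*
$$(\operatorname{discr}_2T_+,\operatorname{discr}_2T_-)=\begin{cases}(G,\ -G+\langle-\frac12\rangle),&\varepsilon=-,\\ (G+\langle-\frac12\rangle,\ -G),&\varepsilon=+,\end{cases}$$
*and $T$ is glued from $T_\pm$ along $G$.*

*Proof.* The group $G=T/(T_++T_-)$ has exponent at most 2. It embeds in both $\operatorname{discr}_2T_\pm$, with opposite induced forms. The product of the orders of these two groups is $2|G|^2$, so $G$ fills one of them. Hence $G$ is nondegenerate and splits off the other, with complement $\operatorname{discr}_2T$. ∎

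The number $r_\pm-a_\pm$ is the rank of the alternating form $T_\pm\bmod2$, so it is even. Put
$$\alpha=\tfrac12(r_--a_-),\qquad\beta=\tfrac12(r_+-a_+),\qquad k=\nu-\alpha.$$
Let $\delta=0$ if $G$ is even and $\delta=1$ otherwise. We call $(\varepsilon;\alpha,k,\beta;\delta)$ the *symbol* of the pair. This notation will be reconciled with Section 2 in Proposition 4.3.

**Proposition 3.4.** *The form $G$ has rank $d=4-\alpha-\beta$, and*
$$\operatorname{Br}G\equiv d-2k\pmod 8 .$$
*An admissible pair is determined up to isomorphism by its symbol.*

*Proof.* Let $d$ be the rank of $G$. Then $9=r_++r_-=2\alpha+2\beta+2d+1$, which is the first claim. For either value of $\varepsilon$, van der Blij's formula for $T_+$ reads
$$2-d-2\beta\equiv\operatorname{Br}G-2(3-\nu).$$
Substituting $\nu=\alpha+k$ and $2(\alpha+\beta)=8-2d$ gives the congruence.

Thus the symbol determines $r_\pm$ and $G$. It also determines $\operatorname{discr}_3T_\pm$, whose sum is $\operatorname{discr}_3T$. Given two pairs $(T,c)$ and $(T',c')$ with the same symbol, Lemma 3.2 provides an isometry $T_{-\varepsilon}\to T'_{-\varepsilon}$. It induces an isometry $G\to G'$, which by Lemma 3.3 extends to the odd forms $\operatorname{discr}_2T_\varepsilon\to\operatorname{discr}_2T'_\varepsilon$. By Lemma 3.2, this extension lifts to an isometry $T_\varepsilon\to T'_\varepsilon$. The two isometries respect the gluing, so they define an isomorphism of pairs. ∎

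**Corollary 3.5.** *If $\delta=1$, then $d\geq1$ and $k\equiv j\pmod4$ for some $0\le j\le d$. If $\delta=0$, then $d=0$ and $4\mid k$, or $d=2$ and $k$ is odd, or $d=4$ and $k=0$.*

*Proof.* An odd form is $(d-j)\langle\frac12\rangle+j\langle-\frac12\rangle$, with $\operatorname{Br}=d-2j$. An even form has even rank and $4\mid\operatorname{Br}$. This settles everything except the case $\delta=0$, $d=4$.

In that case $\alpha=\beta=0$ and $T_{-\varepsilon}=M(2)$, where $M$ is even and $\operatorname{discr}M\cong-\operatorname{discr}_3T_{-\varepsilon}$. Both lattices have signature $-2$, so van der Blij's formula gives $\operatorname{Br}G=4$. Hence $4\mid k=\nu$, and $k=0$. ∎

## 4. The covering K3-surface

### 4.1. The lattice of the cusps

Let $R=6A_2$, with standard bases $e_i,e_i'$ of the summands. Then $\operatorname{discr}R=\mathbb F_3^6$, with basis $b_i=[\frac13(e_i-e_i')]$. The vectors of $R^*$ in a class of weight $w$ have squares in $-\frac23w-2\mathbb Z_{\ge0}$, and the value $-\frac23w$ is attained. Put
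$$\sigma=\tfrac13\textstyle\sum(e_i-e_i'),\qquad S_0=R+\mathbb Z\sigma\subset R^*,\qquad S=\mathbb Zh+S_0,\quad h^2=2,$$
where $S_0$ is the overlattice generated by $R$ and $\sigma$. All roots of $S_0$ lie in $R$, and
$$W=\operatorname{discr}S_0=\{x\in\mathbb F_3^6:\textstyle\sum x_i=0\}/(1,\dots,1).$$
The orthogonal basis $b_1-b_2,\ b_3-b_4,\ b_5-b_6,\ b_1+b_2-b_3-b_4$ shows that $W\cong3\langle\frac23\rangle+\langle-\frac23\rangle$.

The group $\Gamma=\mathfrak S_6\times\mathbb Z/2$ acts on $S$, fixing $h$. Its first factor permutes the indices, and its second factor interchanges all $e_i$ with $e_i'$.

**Lemma 4.1.** *The map $\Gamma\to O(W)=O(\operatorname{discr}S)$ is bijective. Consequently, if $S$ is primitively embedded in two even unimodular lattices, any isometry between the orthogonal complements extends uniquely to an isometry of these lattices that acts on $S$ by an element of $\Gamma$.*

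*Proof.* The elements of $W$ of square $\frac23$ are represented by words of weight 2 or 5. They are therefore the 30 distinct classes $b_i-b_j$. On these, $\Gamma$ acts faithfully. Two of them are orthogonal exactly when their index pairs are disjoint, so they form $30\cdot12\cdot2=720$ ordered orthogonal triples. An isometry is determined by the image of one triple and a sign on its complement. Hence $|O(W)|\le1440=|\Gamma|$. ∎

### 4.2. The pair of a real sextic

Let $Y=\{w^2=q^2-p^3\}$ be the double plane and $\widetilde Y$ its minimal resolution, a K3-surface. Let $h\in H_2(\widetilde Y)$ be the pull-back of a line.

Near a cusp, $Y$ has the equation $(q-w)(q+w)=p^3$. So the exceptional curves can be labelled in such a way that the divisor of $q-w$ is $3C+\sum(2e_i+e_i')$. Its class is $3h$, whence $\sigma\in H_2(\widetilde Y)$. This embeds $S$ in $H_2(\widetilde Y)$. Put $T=S^\perp$.

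The real structure of the plane has two lifts $\operatorname{conj}_\pm$, whose real parts lie over $\mathcal A_\pm$. Let $c$ be induced by $\operatorname{conj}_+$. Since $q-w$ is real for this lift,
$$c(h)=-h,\qquad c(e_i)=-e_{\tau(i)},\qquad c(e_i')=-e'_{\tau(i)},\tag{4.1}$$
where the permutation $\tau$ of the cusps is a product of $3-\nu$ disjoint transpositions. The deck transformation interchanges $e_i$ and $e_i'$. So $\operatorname{conj}_+$ is the lift that reverses $\sigma$, and $\operatorname{conj}_-$ is the lift that preserves it.

**Lemma 4.2.** *The sublattice $S$ is primitive, and $(T,c)$ is an admissible pair whose invariant $\nu$ is that of $A$.*

*Proof.* By Riemann–Roch, every algebraic root orthogonal to $h$ is, up to sign, supported on the exceptional curves, and so lies in $R$. An isotropic subspace of $\mathbb F_3^6$ of dimension at least 2 contains a nonzero word with a zero coordinate. This word has weight 3 and would give a root outside $R$. So $S_0$ is primitive. Then $S$ is primitive too, since $\operatorname{discr}_2S=\langle\frac12\rangle$ has no isotropic element. This gives the signature and discriminant of $T$.

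For a holomorphic 2-form $\omega$ with $c\omega=\bar\omega$, the classes $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ are positive vectors in $T_\pm\otimes\mathbb R$. So both $T_\pm$ are hyperbolic.

Finally, $\operatorname{discr}_3T_+$ is anti-isometric to the invariant part of $W$ under $-\tau$. That part has an orthogonal basis of $3-\nu$ vectors $b_i-b_{\tau(i)}$, each of square $\frac23$. ∎

We call $(T,c)$ and its symbol the *pair* and the *symbol of $A$*.

### 4.3. Reading the symbol from the curve

We use two standard facts about a real K3-surface $Z$ with induced involution $g$; see [Kh], [N, §3.10], [DIK].

- If $Z(\mathbb R)\ne\varnothing$ and the invariant lattice has rank $r$ and 2-rank $a$, then $Z(\mathbb R)$ has $\frac12(r-a)+1$ components.
- Arnold's congruence: $x\cdot gx\equiv x\cdot[Z(\mathbb R)]\pmod2$ for all $x\in H_2(Z)$.

**Proposition 4.3.** *If $A(\mathbb R)\ne\varnothing$, the symbol of $A$ is $(o;\alpha,k,\beta;\delta)$, where $\alpha,k,\beta$ are as in Section 2.2, and $\delta=0$ if and only if $A$ is of type I. If $A(\mathbb R)=\varnothing$, the symbol is $(-o;0,0,0;0)$.*

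*Proof.* Fix a sign $s$. Equip $Y$ and $\widetilde Y$ with $\operatorname{conj}_s$, and let $g$ be the induced involution. The deck transformation acts as $-1$ on $T$, since the quotient of $Y$ by it is the plane. So $T_s$ is the invariant lattice of $g$ in $R^\perp$. The Lefschetz formula for $Y$ gives $2\chi(\mathcal A_s)=2+r_s-r_{-s}-1$, that is,
$$r_s=4+\chi(\mathcal A_s).\tag{4.2}$$

As $R$ has odd determinant, $H_2(\widetilde Y)$ splits over $\mathbb Z_2$ as $R+R^\perp$. The invariant part of $R$ is a sum of copies of $A_2(2)$ and $\langle-6\rangle$. Its form vanishes modulo 2, so it contributes nothing to $r-a$. Furthermore, exactly one component of $\widetilde Y(\mathbb R)$ lies over each component of $\mathcal A_s$. (If $\mathcal A_s=\mathbb RP^2$, this component is the sphere $w^2=|f|$.) Thus
$$r_s-a_s=2b_0(\mathcal A_s)-2\quad\text{if }\mathcal A_s\neq\varnothing.\tag{4.3}$$

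Since $R^\perp$ is unimodular over $\mathbb Z_2$, the group $\operatorname{discr}_2T_s$ consists of the classes of $\frac12(x+gx)$, $x\in R^\perp$. Their squares are $\frac12(x^2+x\cdot gx)$. By Arnold's congruence, the form is even if and only if $[\widetilde Y(\mathbb R)]\in R/2R$. In other words,
$$\operatorname{discr}_2T_s\text{ is even}\iff[Y(\mathbb R)]=0\text{ in }H_2(Y;\mathbb Z/2).\tag{4.4}$$

Let $A(\mathbb R)=\varnothing$. Then (4.2) and (4.3) give $r_{-o}=a_{-o}=5$ and $r_o=4$. Lemma 3.3 gives $a_o=4$, and (4.4) gives $\delta=0$. Also $\nu=0$, so the symbol is as stated.

Let $A(\mathbb R)\ne\varnothing$. Then (4.3) identifies $\alpha$ and $\beta$, hence $k$. Together with (4.2) it gives $a_s=6-b_0(\mathcal A_s)-b_1(\mathcal A_s)$. The sum $b_0+b_1$ equals the number of ovals for the orientable half, and exceeds it by one for the other half. So $\varepsilon=o$, and $\delta$ is the parity of $\operatorname{discr}_2T_{-o}$.

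It remains to apply (4.4) with $s=-o$. We use $\mathbb Z/2$ coefficients. The Smith sequence of the deck transformation contains
$$H_3(P^2,A)\to H_2(P^2,A)\oplus H_2(A)\to H_2(Y).$$
The second component of the first map is the boundary map, which is injective. So the transfer $H_2(P^2,A)\to H_2(Y)$ is injective. It sends $[\mathcal A_{-o}]$ to $[Y(\mathbb R)]$. Hence $\delta=0$ if and only if $[\mathcal A_{-o}]=0$.

If this class vanishes, then $A(\mathbb R)$ bounds in $A$, and $A$ is of type I. Conversely, let $A^+$ be a half of a curve of type I. Cap it off by the suitably oriented discs bounded by the ovals, and call the resulting integral cycle $B$. Then $B-\operatorname{conj}B=A$, so $B$ has degree 3. Modulo 2 we have $B=A^++\mathcal A_o$. Since $[\mathbb RP^2]\ne0$ in $H_2(P^2)=\mathbb Z/2$, the cycle $A^++\mathcal A_{-o}=B+\mathbb RP^2$ is null-homologous. Hence $[\mathcal A_{-o}]=0$. ∎

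## 5. Periods and deformations

### 5.1. The theorems used

We need the following facts on K3-surfaces; see [BHPV, Ch. VIII] and [SD].

- *Global Torelli theorem.* A Hodge isometry taking an ample class to an ample class is induced by a unique isomorphism. Applied to the conjugate surface, this shows that an involution conjugating the period and reversing an ample class is induced by a unique real structure.
- *Surjectivity.* Let $\omega^2=0$ and $\omega\bar\omega>0$. Let $\kappa\perp\omega$ be an integral class with $\kappa^2>0$, orthogonal to no root in $\omega^\perp$. Then some marked K3-surface has period $\omega$ and ample class $\kappa$.
- *Local Torelli theorem.* The Kuranishi family is universal, and the period map is a local isomorphism on its base.
- *Degree 2 models.* Let $h$ be nef with $h^2=2$. Either $h=2e+r$, where $r$ is an algebraic root orthogonal to $h$ and $eh=1$, or $|h|$ is base point free and presents the surface as the minimal resolution of a double plane branched along a sextic with simple singularities.

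### 5.2. The symbol is a complete invariant

**Theorem 5.1.** *Each admissible pair is isomorphic to the pair of a real Zariski sextic. Two real Zariski sextics are deformation equivalent if and only if they have the same symbol.*

*Proof.* In an equisingular family, the surfaces $\widetilde Y$ form a smooth family. The lift that reverses $\sigma$ varies continuously, so the pair is constant.

Now fix an admissible pair $(T,c)$. Define $c$ on $S$ by (4.1), where $\tau$ is a product of $3-\nu$ disjoint transpositions. By Witt's theorem there is an equivariant anti-isometry $\operatorname{discr}S\to\operatorname{discr}T$. Gluing along it gives a K3-lattice $L$ with an involution $c$.

A *marking* of a real Zariski sextic is an isomorphism of its pair with $(T,c)$. By Lemma 4.1, it extends to an isometry $H_2(\widetilde Y)\to L$. By the uniqueness in that lemma, applied to $-c$, the extension is equivariant. The marked sextic has a period $\omega=x_++ix_-$, defined up to sign, in
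$$\Omega=\{(x_+,x_-):x_\pm\in T_\pm\otimes\mathbb R,\ x_\pm^2=1\}.$$
Call a root of $L$ *extra* if it is orthogonal to $h$ and does not lie in $S$. The hyperplanes orthogonal to the extra roots form a locally finite family in $\Omega$. Let $\Omega^\circ$ be their complement. As noted in the proof of Lemma 4.2, the periods of marked sextics lie in $\Omega^\circ$.

*Step 1: each $\omega\in\Omega^\circ$ is the period of a marked real Zariski sextic, unique up to real projective transformations.*

For $n\gg0$, the class $\kappa=nh-\sum(e_i+e_i')$ lies in a Weyl chamber of $L\cap\omega^\perp$ whose closure contains $h$. Take the marked K3-surface with period $\omega$ and ample class $\kappa$. On it $h$ is nef, and the irreducible curves orthogonal to $h$ are the $e_i$ and $e_i'$. Since $c\omega=\bar\omega$ and $c\kappa=-\kappa$, the involution $c$ is induced by a real structure.

A decomposition $h=2e+r$ would give $r\in S$, hence $e\in S$, contrary to $hS\subset2\mathbb Z$. So we obtain a double plane branched along a real sextic with six cusps and no other singularities.

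The class $C=h-\frac13\sum(2e_i+e_i')\in S$ has $C^2=-2$ and $Ch=2$, so it is effective. We have $C(e_i+e_i')=1$, whereas no exceptional curve meets $e_i+e_i'$ positively. Hence the image of $C$ is a conic through all six cusps. The real structure reverses $\sigma$, so it is $\operatorname{conj}_+$. This proves existence.

For uniqueness, note that $\kappa$ is ample for any marked sextic when $n\gg0$. By the Torelli theorem, two marked sextics with the same period have isomorphic surfaces, and the isomorphism respects $h$ and the real structures.

*Step 2: the deformation class of this sextic is a locally constant function of $\omega$.*

By universality, the real structure extends to the Kuranishi family. It acts on the base by $[\omega']\mapsto[c\bar\omega']$. Over the periods orthogonal to $S$, the class $h$ extends to a line bundle. Its sections extend too, because $H^1(\widetilde Y,h)=0$. Nearby, $|h|$ remains base point free and $\kappa$ remains ample. Over a neighbourhood of $\omega$ in $\Omega^\circ$, we thus get a continuous family of the real sextics of Step 1. As $PGL_3(\mathbb R)$ is connected, the claim follows.

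*Step 3: this function is constant.*

Changing the marking shows that the function is invariant under $\operatorname{Aut}(T,c)$. The space $\Omega$ has four components, each a product of two hyperbolic spaces. They are permuted transitively by $\pm1$ and $\pm c$. So it suffices to compare the two sides of a wall of codimension one.

Let the wall be orthogonal to an extra root $s+t$, where $s\in S_0^*$ and $0\ne t\in T^*$. Then $t^2<0$, since $t$ is orthogonal to a positive plane. Also $t$ is an eigenvector of $c$, for otherwise it would impose conditions on both $x_+$ and $x_-$.

Now $s^2>-2$, and no word of weight 1 has zero sum. So either $s=0$ and $t$ is a root of $T$, or $s^2=-\frac43$, $t^2=-\frac23$ and $3t\in T$. The reflection in $t$ is accordingly
$$y\mapsto y+(yt)\,t\qquad\text{or}\qquad y\mapsto y+(yt)\,3t.$$
It preserves $T$, commutes with $c$, and interchanges the two sides of the wall. Hence both sides give the same deformation class.

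Thus each admissible pair comes from exactly one deformation class. By Proposition 3.4, the pair is determined by its symbol. ∎

## 6. Return to the curves

### 6.1. Four explicit curves

**Lemma 6.1.** *The empty curve and the nest code occur with both values of $o$.*

*Proof.* For $q=x_0(7p-36x_0^2)$ we have
$$q^2-p^3=-(p-4x_0^2)(p-9x_0^2)(p-36x_0^2).$$
Put $u=x_1^2+x_2^2$. The choices $p=u$ and $p=37x_0^2-u$ give three concentric circles, with $o=+$ and $o=-$, respectively. The choices $p=37x_0^2+u$ and $p=-u$ give empty curves, again with $o=+$ and $o=-$. None of these curves has a real singular point. So a small generic perturbation of $(p,q)$ yields a Zariski sextic with the same code and sign. ∎

### 6.2. Prohibitions

**Proposition 6.2.** *The ID of every real Zariski sextic is listed in Theorem 2.4.*

*Proof.* An empty curve is of type II, so let $A(\mathbb R)\ne\varnothing$. By Proposition 4.3, we may apply Corollary 3.5 to the numbers $\alpha,k,\beta$ of Proposition 2.3. Recall that $d=4-\alpha-\beta$.

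Let $k\ge0$. We have $\alpha+k=\nu\le3$. By (2.1) and Lemma 2.1(3), we also have $k+\beta\le4$ if $o=-$, and $k+\beta\le3$ if $o=+$.

For type II, Corollary 3.5 gives $d\ge1$ and $k\le d$, that is, $\alpha+k+\beta\le4$. For type I, it leaves
$$(d,k)=(0,0),\ (2,1),\ (2,3),\ (4,0).$$
The third case forces $\alpha=0$ and $\beta=2$, contrary to $k+\beta\le4$. In the fourth case, $A$ would have the symbol of an empty sextic from Lemma 6.1, contrary to Theorem 5.1. So the ID belongs to (a) or (b).

Let $k=-1$. Then $\alpha\ge1$, so $d\le3$. Corollary 3.5 leaves $d=3$ with type II, and $d=2$ with type I. By Proposition 2.3, the ID belongs to (c) or (d), or else $o=-$ and the code is $1\sqcup1\langle1\rangle$. In the last case the symbol is $(-;1,-1,1;0)$. This is also the symbol of the nest with $o=-$ from Lemma 6.1, again contrary to Theorem 5.1. ∎

### 6.3. Constructions

Let $\rho$ be a reflection of $A_2$ in a root. We use four involutions of $A_2$ as blocks.

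| involution | $+1$ eigenlattice | $-1$ eigenlattice | number of copies |
|---|---|---|---|
| $-1$ | $0$ | $A_2$ | $i$ |
| $-\rho$ | $\langle-2\rangle$ | $\langle-6\rangle$ | $j$ |
| $+1$ | $A_2$ | $0$ | $l$ |
| $\rho$ | $\langle-6\rangle$ | $\langle-2\rangle$ | $n-i-j-l$ |

Together, these $n$ blocks contribute $i$ to $\alpha$, $\ l$ to $\beta$, and $(n-i-j)\langle-\frac23\rangle$ to $\operatorname{discr}_3T_+$.

Take $T=K+nA_2$, where $K$ is one of the lattices with involution in the next table. In rows 2–4, the summand $A_1$ is added to the eigenlattice $K_\varepsilon$, for either sign $\varepsilon$.

| | $K$ | $K_+$ | $K_-$ | $n$ | $(\varepsilon;\alpha,k,\beta)$ |
|---|---|---|---|---|---|
| 1 | $U+\langle6\rangle$ | $U$ | $\langle6\rangle$ | 3 | $(-;i,j,l+1)$ |
| 2 | $A_2(-1)+A_1$ | $\langle2\rangle$ | $\langle6\rangle$ | 3 | $(\pm;i,j,l)$ |
| 3 | $U+U(3)+A_1$ | $U$ | $U(3)$ | 2 | $(\pm;i+1,j,l+1)$ |
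| 4 | $U\otimes A_2+A_1$ | $U(2)$ | $U(6)$ | $2=i+l$ | $(\pm;i,1,l)$ |
| 5 | $\langle6\rangle+E_6+U(3)$ | $\langle6\rangle+A_2(2)$ | $D_4+U(3)$ | 0 | $(+;2,-1,0)$ |
| 6 | $\langle6\rangle+E_6+U(3)$ | $\langle6\rangle+A_2(2)+\langle-6\rangle$ | $D_4+\langle6\rangle$ | 0 | $(+;1,-1,0)$ |

The involution is $-\rho$ on $A_2(-1)$, and $1\otimes(-\rho)$ on $U\otimes A_2\cong U+U(3)$. On $E_6$ it is minus the symmetry of the Dynkin diagram. In row 6 it acts on $U(3)$ as minus the transposition of the isotropic generators. On the remaining summands it is $\pm1$.

All these pairs are admissible. The signatures are visible in the table, and the discriminants follow from
$$\operatorname{discr}\langle\pm6\rangle=\langle\mp\tfrac12\rangle+\langle\pm\tfrac23\rangle,\qquad\operatorname{discr}A_1=\langle-\tfrac12\rangle,\qquad\operatorname{discr}U(3)=\langle\tfrac23\rangle+\langle-\tfrac23\rangle,$$
$$\operatorname{discr}E_6=\operatorname{discr}_3A_2(2)=-\operatorname{discr}A_2=\langle\tfrac23\rangle,\qquad 2\langle\tfrac23\rangle\cong2\langle-\tfrac23\rangle .$$

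The invariant $\delta$ is the parity of $\operatorname{discr}_2T_{-\varepsilon}$. It is 0 in rows 4 and 5, and 1 in row 6. In rows 1–3, the form $\operatorname{discr}_2T_{-\varepsilon}$ is a sum of copies of $\langle\pm\frac12\rangle$, so $\delta=1$ unless $d=0$.

**Proposition 6.3.** *The symbol that Proposition 4.3 assigns to any ID in Theorem 2.4(a), (b) or (d) is the symbol of an admissible pair.*

*Proof.* Row 4 gives the IDs of type I with $\alpha+\beta=2$ and $k=1$. Rows 5 and 6 give (d). Of the remaining IDs, those with $\alpha+k+\beta\le3$ come from row 2. If $\alpha+k+\beta=4$, then $\beta\ge1$, and row 1 applies when $o=-$. When $o=+$, we have $\alpha\ge1$ as well, and row 3 applies. ∎

### 6.4. Proof of Theorem 2.4

By Proposition 6.2, every ID is in the list. The rule of Proposition 4.3 gives different symbols to different IDs of the list. Indeed, the listed nonempty codes are recovered from $(o;\alpha,k,\beta)$, and only the empty curves have $d=4$ and $\delta=0$. So two real Zariski sextics have the same ID if and only if they have the same symbol. By Theorem 5.1, this happens if and only if they are deformation equivalent.

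The IDs in (c) are realized by Lemma 6.1. For any other ID in the list, Proposition 6.3 and Theorem 5.1 provide a sextic with the corresponding symbol. Its ID is in the list, so it is the required one. ∎

## 7. A concluding remark

The reversion duality of [FK] played no part in the proof, but its effect on the IDs is visible in the answer: it changes $o$ and keeps $\alpha,k,\beta$ and the type. In rows 2–4 above, it moves the summand $A_1$ from one eigenlattice to the other. The six classes without a partner are (d) and the four classes of (a) with $k+\beta=4$.
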